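\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ch}{\mathrm{C}}

\title[Sharp resilient degree sequences]{Sharp resilient degree sequences for Hamilton cycles in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Condon, Espuny D\'iaz, Kim, K\"uhn and Osthus transferred P\'osa's theorem to random graphs: if $np\ge C(\eps)\log n$, then a.a.s.\ every spanning subgraph of $G_{n,p}$ whose degree sequence satisfies $d_i\ge ip+\eps np$ for all $i<n/2$ is Hamiltonian.
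We determine the optimal error term.
For $(1+\eta)\log n/n\le p\le 1-n^{-1/2+\eta}$, the term $\eps np$ can be replaced by
\[(1+o(1))\Big(\frac{3(1-p)}{2\pi}\Big)^{1/3}(np)^{2/3},\]
and the constant is best possible.
More generally, we find the best constant at every index $i$ of linear order.

The same error term is optimal for the shifted Chv\'atal condition, which proves a conjecture of these authors in a sharp form.
For subgraphs of $(n,d,\lambda)$-graphs with $\lambda\ge\sqrt d$, we obtain both theorems with error term $O(\lambda^{2/3}d^{1/3})$.
\end{abstract}

\maketitle

\section{Introduction}

The classical sufficient conditions for a Hamilton cycle are stated in terms of the degree sequence $d_1\le\ldots\le d_n$ of a graph on $n\ge3$ vertices.
Dirac~\cite{Dirac} required $d_1\ge n/2$, and P\'osa~\cite{Posa62} showed that it is enough to have $d_i\ge i+1$ for all $i<n/2$.
Chv\'atal~\cite{Chv} allowed the alternative $d_{n-i}\ge n-i$ at each index.

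The random graph $G_{n,p}$ becomes Hamiltonian at $p=(1+o(1))\log n/n$ (see~\cite{KS83,Posa76}).
It is natural to ask which of its subgraphs are Hamiltonian too.
This is a question about \emph{local resilience}, in the terminology of Sudakov and Vu~\cite{SV}.
Lee and Sudakov~\cite{LS} proved the analogue of Dirac's theorem: for $p\ge C(\eps)\log n/n$, a.a.s.\ minimum degree $(1/2+\eps)np$ suffices.
Versions for the random graph process are due to Montgomery~\cite{Mont} and to Nenadov, Steger and Truji\'c~\cite{NST}, and a version for pseudorandom graphs is due to Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov~\cite{DKLMPS}.

Condon, Espuny D\'iaz, Kim, K\"uhn and Osthus~\cite{CEKKO} moved from minimum degrees to degree sequences by means of the following notions.

\begin{definition}[P\'osa- and Chv\'atal-resilience]
Let $0<\eps<1/2$.
For a spanning subgraph $H\subseteq G_{n,p}$ with degrees $h_1\ge\ldots\ge h_n$, consider the inequalities
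\begin{align}
h_i&\le (n-i)p-\eps np,\label{eq:HP}\\
h_{n-i-\lfloor\eps n\rfloor}&\le ip-\eps np.\label{eq:HC}
\end{align}
The graph $G_{n,p}$ is \emph{$\eps$-P\'osa-resilient} if $G_{n,p}\setminus H$ is Hamiltonian whenever \eqref{eq:HP} holds for all $i<n/2$.
It is \emph{$(\eps,\eps)$-Chv\'atal-resilient} if $G_{n,p}\setminus H$ is Hamiltonian whenever \eqref{eq:HP} or \eqref{eq:HC} holds for each $i<n/2$.
\end{definition}

The main theorem of~\cite{CEKKO} states that $G_{n,p}$ is a.a.s.\ $\eps$-P\'osa-resilient for fixed $\eps$ and $p\ge C(\eps)\log n/n$.
(For an extension to Berge cycles, see Zhang, Chen and Liu~\cite{ZCL}.)
The authors of~\cite{CEKKO} also showed that some shift of the index in \eqref{eq:HC} is necessary.
They conjectured that $G_{n,p}$ is a.a.s.\ $(\eps,\eps)$-Chv\'atal-resilient in the same range, and proved the corresponding statement for perfect matchings.

Our first result locates the smallest admissible $\eps$ up to a factor of $1+o(1)$.
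It turns out to be the same for both notions.
Throughout, $\eta>0$ is fixed and
\begin{equation}\label{eq:range}
(1+\eta)\frac{\log n}{n}\le p\le 1-n^{-1/2+\eta}.
\end{equation}

\begin{theorem}\label{thm:threshold}
Suppose that \eqref{eq:range} holds, and let
\[\eps^*\coloneqq\max\bigg\{\Big(\frac{3(1-p)}{2\pi np}\Big)^{1/3},\ 1-\frac{\delta(G_{n,p})}{np}\bigg\}.\]
Then a.a.s.\ the following hold for all $0<\eps\le1/2-\eta$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\eps\ge(1+\eta)\eps^*$, then $G_{n,p}$ is $(\eps,\eps)$-Chv\'atal-resilient, and hence $\eps$-P\'osa-resilient.
\item If $\eps\le(1-\eta)\eps^*$, then $G_{n,p}$ is not $\eps$-P\'osa-resilient.
\end{enumerate}
\end{theorem}

The second term in $\eps^*$ only says that $H$ should not be able to isolate a vertex.
It is negligible when $np/\log^3n\to\infty$.
For fixed $\eps$, part (i) contains the conjecture from~\cite{CEKKO}.
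Together with the standard estimate for $\delta(G_{n,p})$, the theorem also shows that the infimum of the admissible constants $C(\eps)$ is $1/(\eps+(1-\eps)\log(1-\eps))$.

The second term disappears if we impose the conditions on the degrees of the graph that remains.
In this form we can find the optimal error at each position of the degree sequence.
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.
For $x\in[0,1]$, put
\[I(x)\coloneqq\varphi(\Phi^{-1}(x)),\qquad \kappa(x)\coloneqq\big(3I(x)^2\big)^{1/3},\qquad \tau\coloneqq(1-p)^{1/3}(np)^{2/3},\]
where $I(0)=I(1)=0$.
The maximum of $\kappa$ is $\kappa_0\coloneqq\kappa(1/2)=(3/(2\pi))^{1/3}=0.781\ldots$.

\begin{theorem}\label{thm:posa}
Suppose that \eqref{eq:range} holds.
Then a.a.s.\ every spanning subgraph of $G_{n,p}$ with
\[d_i\ge ip+(\kappa(i/n)+\eta)\tau\qquad\text{for all }i<n/2\]
is Hamiltonian.
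\end{theorem}

The function $\kappa$ cannot be lowered near any point, even if it is raised everywhere else.

\begin{theorem}\label{thm:sharp}
Fix $0<x<1/2$ and suppose that \eqref{eq:range} holds.
Then a.a.s.\ $G_{n,p}$ has a spanning subgraph with no Hamilton cycle and no perfect matching such that $d_i\ge ip+(\kappa(x)-\eta)\tau$ for all $i<n/2$, and $d_i\ge ip+\Omega(np)$ for all $i<n/2$ with $|i-xn|\ge\eta n$.
\end{theorem}

The exponent $2/3$ has a simple explanation.
Suppose that we want to confine the neighbourhood of a set $X$ to a slightly smaller set $Y$, while keeping $d_i\ge ip+t$.
Only about $t/p$ vertices of $X$ then need more than $p|Y|$ neighbours in $Y$.
For $k$ given vertices, one can choose $Y$ so that each has a surplus of order $n\sqrt{p(1-p)/k}$.
With $k=t/p$, this surplus equals $t$ when $t=\tau$.

The exponent $-1/2$ in \eqref{eq:range} is also the right one.
If $1-p=n^{-c}$ with $1/2<c<2$, then P\'osa's original theorem needs an error of at most $(1-p)n/2+1=o(\tau)$.

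To state the Chv\'atal-type version, we say that a graph satisfies $\Ch(i,t)$ if
\[d_i\ge ip+t\qquad\text{or}\qquad\text{at least $i+t/p$ vertices have degree at least }(n-i)p+t.\]
This condition becomes weaker as $t$ decreases.

\begin{theorem}\label{thm:chvatal}
Suppose that \eqref{eq:range} holds, and let $t\coloneqq(\kappa_0+\eta)\tau$.
Then a.a.s.\ every spanning subgraph of $G_{n,p}$ which satisfies $\Ch(i,t)$ for all $i<n/2$ is Hamiltonian.
\end{theorem}

By Theorem~\ref{thm:sharp}, the constant $\kappa_0$ is best possible.
Randomness is needed only to obtain this constant.
Call a graph \emph{$(p,\beta)$-sparse} if $e(X,Y)\le p|X||Y|+\beta\sqrt{|X||Y|}$ for all vertex sets $X$ and $Y$, where $e(X,Y)$ counts the adjacent pairs in $X\times Y$.

\begin{theorem}\label{thm:pseudo}
There is an absolute constant $C$ such that the following holds for all $n\ge3$, $0<p\le1$, $\beta\ge\sqrt{np}$ and $t\ge C(\beta^2np)^{1/3}$.
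Every $(p,\beta)$-sparse $n$-vertex graph with maximum degree at most $4np$ which satisfies $\Ch(i,t)$ for all $i<n/2$ is Hamiltonian.
\end{theorem}

By the expander mixing lemma, this applies to spanning subgraphs of $(n,d,\lambda)$-graphs, with $p=d/n$ and $\beta=\max\{\lambda,\sqrt d\}$.
Here $d$ may be a constant.
It extends the Dirac-type theorem for these graphs from~\cite{DKLMPS} to degree sequences, and for an error of $\eps d$ it needs only $d/\beta\ge(C/\eps)^{3/2}$, where the proof in~\cite{DKLMPS} needs a tower-type bound.
Theorem~\ref{thm:sharp} shows that Theorem~\ref{thm:pseudo} fails if $C$ is too small.

We do not determine the optimal error at indices $i=o(n)$, where Theorem~\ref{thm:posa} only shows that it is $o(\tau)$.
It would be interesting to know the answer there.

\section{Preliminaries}

\subsection{Notation}

We write $d(v,Y)$ for the number of neighbours of $v$ in $Y$, and $N(X)$ for the set of all vertices with a neighbour in $X$.
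The set $N(X)$ may meet $X$.
Subscripts indicate the graph when necessary.
A single vertex counts as a path.
A set in a bipartite graph is \emph{one-sided} if it lies in one class.
A bipartite graph is \emph{$a$-joined} if there is an edge between any two sets of size at least $a$ in different classes.

Logarithms are natural, $z_+\coloneqq\max\{z,0\}$, and $\Nor$ is a standard normal random variable.
An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.
Implicit constants may depend on fixed parameters such as $\eta$.

\subsection{Tools for random and sparse graphs}

We use the inequalities of Chernoff, Hoeffding and Bernstein, and the symmetric Lov\'asz local lemma, in their usual forms.
The first lemma is immediate from the definition of sparseness.

\begin{lemma}\label{lem:sparse}
Let $X$ and $Y$ be vertex sets in a $(p,\beta)$-sparse graph, and let $z>0$.
\begin{enumerate}[label=\upshape(\roman*)]
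\item At most $\beta^2|Y|/z^2$ vertices $v$ satisfy $d(v,Y)\ge p|Y|+z$.
\item If $X\ne\emptyset$, $|Y|\le\lambda|X|$ and $d(v,Y)\ge z$ for all $v\in X$, then $z\le p|Y|+\beta\sqrt\lambda$.
\end{enumerate}
\end{lemma}

The next one follows from Chernoff bounds and from the fact that the adjacency matrix $M$ of $G_{n,p}$ a.a.s.\ satisfies $\|M-\E M\|=O(\sqrt{np})$ when $np\ge\log n$ (see~\cite[Theorem~5.2]{LR}).

\begin{lemma}\label{lem:gnp}
If $p\ge(1+\eta)\log n/n$, then a.a.s.\ $G_{n,p}$ is $(p,O(\sqrt{np}))$-sparse, has maximum degree at most $4np$, and has minimum degree $\Omega(np)$.
\end{lemma}

We use the central limit theorem in its $L^1$ form (see e.g.~\cite[Chapter~4]{CGS}).

\begin{lemma}\label{lem:clt}
Let $\xi$ be a sum of independent centred random variables, each of absolute value at most $\rho$, and let $w^2$ be its variance.
Then $|\E f(\xi)-\E f(w\Nor)|=O(\rho)$ uniformly over all $1$-Lipschitz functions $f$.
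\end{lemma}

If $\mathbb P[\Nor>\theta]=x$, then $I(x)=\E[\Nor\one_{\Nor>\theta}]$.
This implies that, for $0\le x\le 1$,
\begin{equation}\label{eq:Iinf}
I(x)=\inf_{\theta\in\mathbb R}\big(\theta x+\E(\Nor-\theta)_+\big).
\end{equation}
For $0\le z\le1$, we also have
\begin{equation}\label{eq:Ibounds}
I(z)^2\le\frac z2\qquad\text{and}\qquad I\Big(\frac{1-z}2\Big)^2\le\frac1{2\pi}\Big(1-\frac{\pi z^2}4\Big).
\end{equation}
The first bound is the Cauchy--Schwarz inequality with $\E\Nor_+^2=1/2$.
The second follows from $I(1/2)=(2\pi)^{-1/2}$, $I'(1/2)=0$ and $I''=-1/I\le-\sqrt{2\pi}$.

\subsection{Tools for paths and cycles}

We rely on two recent results.
The first is due to Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser.
Directed cycles of length two are allowed in it.

\begin{theorem}[\cite{CDGHMM}]\label{thm:factor}
There is a constant $C_0$ such that, for $r\ge2$, the vertex set of every $n$-vertex digraph with all in- and outdegrees equal to $r$ can be partitioned into at most $C_0n(\log r)/r$ directed cycles.
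\end{theorem}

The second is the bipartite version, proved in~\cite{DKLMPS}, of the theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} on Hamilton cycles in expanders.

\begin{theorem}[\cite{DKLMPS}]\label{thm:expander}
There is a constant $K\ge30$ such that the following holds for all sufficiently large $n$.
Let $J$ be an $n/(2K)$-joined bipartite graph with both classes of size $n$, in which $|N(X)|\ge K|X|$ for every one-sided set $X$ with $|X|\le n/(2K)$.
Then any two vertices in different classes are the endpoints of a Hamilton path of $J$.
\end{theorem}

Next we need a form of P\'osa's rotation lemma~\cite{Posa76} for systems of paths.
Rotations of such systems are also used in~\cite{DMMPS}.

\begin{lemma}\label{lem:rotate}
Let $F$ be a partition of the vertex set of a graph into the minimum number of paths.
Direct each path, and let $x_0$ be the last vertex of one of them.
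Then there is a set $R\ni x_0$ with $|N(R)|\le3|R|$ and the following property.
For each $x\in R$, some partition into equally many directed paths has the same set of first vertices as $F$, and the same set of last vertices except that $x$ replaces $x_0$.
\end{lemma}

\begin{proof}
Call $x_0$ the free vertex.
Given a partition with free vertex $x$ and a neighbour $y$ of $x$, we define a rotation with pivot $y$.
If $y$ lies on another path, then it has a predecessor $y^-$ by minimality.
We replace $y^-y$ by $xy$, and $y^-$ becomes free.
If $y$ lies on the same path, with successor $y^+$, we replace $yy^+$ by $yx$ and reverse the segment from $y^+$ to $x$, and $y^+$ becomes free.
In both cases the sets of first and last vertices change only in the free vertex.

Let $R$ be the set of vertices which can be made free by a sequence of rotations, and let $y\in N(R)\setminus R$.
Some sequence uses $y$ as a pivot; consider the first time it does so.
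Each earlier rotation changed only edges between its pivot and $R$, so the path edges at $y$ are still those of $F$.
Hence an $F$-neighbour of $y$ becomes free.
Thus $N(R)\subseteq R\cup N_F(R)$.
\end{proof}

Our last tool joins linearly many paths into one.
It is an application of the method of Friedman and Pippenger~\cite{FP}, combined with the removal of unused leaves (see~\cite{DKN}).
The idea of keeping the average length of the connections bounded also appears in~\cite{DKLMPS}.

\begin{lemma}\label{lem:link}
Let $a\in\mathbb N$, and let $\mathcal P$ be a non-empty family of at most $a$ disjoint paths.
Let $J$ be an $a$-joined bipartite graph whose vertex set meets each path precisely in its two endpoints, one in each class.
Let $T$ be the set of these endpoints, and suppose that $|N_J(X)\setminus T|\ge30|X|$ for every one-sided set $X$ with $|X|\le2a$.
Then the paths in $\mathcal P$ can be joined, using paths of $J$, into a single path which has one endpoint in each class of $J$ and covers equally many vertices of the two classes.
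\end{lemma}

\begin{proof}
Consider subgraphs $F\subseteq J$ with $T\subseteq V(F)$ and $\Delta(F)\le3$.
Put $c_F(v)\coloneqq3-d_F(v)$ for $v\in V(F)$ and $c_F(v)\coloneqq2$ otherwise.
Call $F$ \emph{good} if
\[f_F(X)\coloneqq|N_J(X)\setminus V(F)|-\sum_{v\in X}c_F(v)\ge0\]
for all one-sided $X$ with $|X|\le2a$.
The edgeless graph on $T$ is good.
Adding an edge between two vertices of $F$ of degree at most $2$ preserves goodness.
If $F'$ is obtained by attaching a new leaf $u$ to $v\in V(F)$, then
\begin{equation}\label{eq:leaf}
f_{F'}(X)=f_F(X)-\one_{u\in N_J(X)}+\one_{v\in X}\le f_F(X).
\end{equation}
So deleting a leaf outside $T$ also preserves goodness.

We claim that, if $F$ is good, $|V(F)|\le25a$ and $v\in V(F)$ has degree at most $2$, then some leaf can be attached to $v$ preserving goodness.
Call a subset $X$ of the class of $v$ \emph{critical} if $|X|\le2a$ and $f_F(X)=0$.
Such a set satisfies $30|X|-25a\le3|X|$, so $|X|<a$.
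Since $f_F$ is submodular, it follows that unions of critical sets are critical.
If the claim fails, then by \eqref{eq:leaf} each $u\in N_J(v)\setminus V(F)$ has a neighbour in a critical set avoiding $v$.
The union $X$ of these sets then satisfies $f_F(X\cup\{v\})=-c_F(v)<0$, a contradiction.

We now join the paths one pair at a time, keeping good the graph $F$ which consists of $T$ and the connections made so far.
Suppose that $i\ge2$ paths remain, each with one endpoint in each class.
Let $g\coloneqq\lfloor i/2\rfloor$, and let $h$ be minimal with $g2^h\ge a$.
Take the endpoints in the first class of $g$ paths, and the endpoints in the second class of $g$ other paths.
Use the claim to grow disjoint complete binary trees of depth $h$ from them.
This adds at most $8a$ vertices.
The two groups of trees have at least $a$ leaves each, in different classes, so we can add an edge between them.
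Now delete, leaf by leaf, all new vertices which are not on the resulting connection.

The connection has $h$ interior vertices in each class, and $2^h<2a/g\le6a/i$.
Hence at all times $|V(F)|\le2a+8a+\sum_{i\le a}2\log_2(6a/i)\le25a$, as the claim requires.
\end{proof}

\section{Hamilton cycles in sparse robust expanders}\label{sec:criterion}

All our positive results follow from one deterministic statement.
Given $p$ and an integer $m\ge1$, an \emph{$m$-hole} in an $n$-vertex graph is a pair $(X,Z)$ of vertex sets, not necessarily disjoint, such that $|X|,|Z|\ge m$, $|X|+|Z|\ge n-m$, and every vertex of either set has fewer than $pm$ neighbours in the other.
Having no $m$-hole is a sparse form of the robust expansion of K\"uhn, Osthus and Treglown~\cite{KOT}.

\begin{theorem}\label{thm:criterion}
There is a constant $L_0$ such that the following holds.
Let $0<p\le1$ and $\beta\ge\sqrt{np}$, and let $m$ and $L$ be positive integers with $L\ge\max\{L_0,7\log(n/m)\}$ and $pm\ge L^{30}\beta$.
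Let $G$ be a $(p,\beta)$-sparse $n$-vertex graph with no $m$-hole, such that
\begin{equation}\label{eq:weak}
\max\{100pm,\ ip/6\}\le d_i\le4np\qquad\text{for all }i\le n.
\end{equation}
Then $G$ is Hamiltonian.
\end{theorem}

What matters for us is that $pm$ has to exceed $\beta$ only by a power of $\log(n/m)$, and that $G$ may be very irregular.
For Hamiltonicity of weak expanders which are (nearly) regular and have degree at least polylogarithmic in $n$, see Brada\v c and Janzer~\cite{BJ} and M\"uyesser~\cite{Muy}.

The proof uses absorption~\cite{RRS}.
We find a small bipartite expander in $G$, and connect a suitable set of roots to it by trees which we call combs.
We then cover the rest of $G$ by few paths, and rotate these until their endpoints are adjacent to roots.
The combs lead the endpoints into the expander, where Lemma~\ref{lem:link} and Theorem~\ref{thm:expander} complete the cycle.

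For the rest of this section, $G$ is as in Theorem~\ref{thm:criterion}, $V\coloneqq V(G)$, and $L_0$ is sufficiently large.
The assumptions give
\begin{equation}\label{eq:basic}
25m\le n\le2^Lm,\qquad n\le pm^2/L^{60}\qquad\text{and}\qquad pm\ge L^{60}.
\end{equation}
Define the \emph{weight} of $X\subseteq V$ by $\omega(X)\coloneqq\sum_{v\in X}p/d(v)$.
By \eqref{eq:weak} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:weight}
\omega(V)\le\tfrac1{100}+6\log(n/m)\le L\qquad\text{and}\qquad\omega(X)\,e(X,V)\ge p|X|^2.
\end{equation}

We find the expander with Koml\'os's method of maximising a graph functional (see~\cite{KS96}).
Let $\alpha\coloneqq1/(1000K)$, with $K$ as in Theorem~\ref{thm:expander}.

\begin{lemma}\label{lem:core}
There are disjoint sets $A,B\subseteq V$ of a common size $b$, with $m/\sqrt L\le b\le m/100$, such that $G[A,B]$ is $\alpha b$-joined and has minimum degree at least $pb/24$.
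\end{lemma}

\begin{proof}
Fix $0<\gamma<1/4$ with $\alpha^{-\gamma}(1-\alpha^2)<1$, and put $\theta\coloneqq\alpha\cdot24^{-1/\gamma}$ and $b_0\coloneqq\lfloor m/100\rfloor$.
Among all disjoint pairs $(A,B)$ with a common size $b\in[\theta b_0,b_0]$, choose one which maximises $\rho b^\gamma$, where $\rho\coloneqq e(A,B)/b^2$.
By \eqref{eq:weak} and averaging, some pair of size $b_0$ has density at least $p/12$.
Hence $\rho b^\gamma\ge pb_0^\gamma/12$, and in particular $\rho\ge p/12$.
Sparseness gives $\rho\le2p$, so $\alpha b\ge\theta b_0$.
Thus all pairs with a common size between $\alpha b$ and $b$ took part in the maximisation.

Suppose that a vertex has degree $z$ in $G[A,B]$.
Delete it, together with a vertex of degree at most $\rho b$ from the other class.
By maximality,
\[\rho b^2-z-\rho b\le\rho b^2(1-1/b)^{2-\gamma}\le\rho\big(b^2-(2-\gamma)b+1\big).\]
So $z\ge\rho b/2\ge pb/24$.

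By maximality and averaging, any two subsets of $A$ and $B$ of sizes at least $\alpha b$ span density at most $\alpha^{-\gamma}\rho$.
If $X\subseteq A$ and $Y\subseteq B$ have size $\lceil\alpha b\rceil$ and $e(X,Y)=0$, then
\[\rho b^2=e(A\setminus X,B)+e(X,B\setminus Y)\le\alpha^{-\gamma}\rho(1-\alpha^2)b^2,\]
contrary to the choice of $\gamma$.
\end{proof}

Fix such $A$ and $B$.
We next choose the roots.
Call $R\subseteq V$ \emph{tight} if $|R|\ge m$ and $|N(R)|\le4|R|$.
Let $q\coloneqq m/L^{12}$, and say that a set $Q$ \emph{dominates} a vertex $v$ if $d(v,Q)\ge pq$.

\begin{lemma}\label{lem:dominate}
There is a set $Q\subseteq V$ with $|Q|\le m/L^8$ which dominates at least half of the vertices of every tight set.
\end{lemma}

\begin{proof}
Start with $Q=\emptyset$, and let $k\coloneqq\lceil32Lq\rceil$.
If the conclusion fails, then there is a set $X$ of undominated vertices with $|X|\ge m/2\ge k$ and $|N(X)|\le8|X|$.
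By \eqref{eq:weight}, $e(X,N(X))\ge p|X|^2/L$.
So the set $Q'$ of the $k$ vertices with most neighbours in $X$ satisfies $e(X,Q')\ge pk|X|/(8L)$.

Let $X'\subseteq X$ consist of the vertices dominated by $Q'$.
Since $\beta\le pq\le pk/(32L)$,
\[\frac{pk|X|}{8L}\le pq|X|+pk|X'|+\beta|X|\le pk|X'|+\frac{pk|X|}{16L}.\]
Hence $|X'|\ge|X|/(16L)$.
Sparseness also gives $e(X',V)=e(X',N(X))\le9p|X'||X|$.
By \eqref{eq:weight}, it follows that $\omega(X')\ge1/(144L)$.

Add $Q'$ to $Q$ and repeat.
The sets $X'$ from different steps are disjoint, so there are at most $144L^2$ steps.
At the end, $|Q|\le144L^2k\le m/L^8$.
\end{proof}

\begin{definition}[Combs]
An \emph{$A$-comb} with \emph{root} $w_0$ consists of a path $w_0w_1\ldots w_k$, with $k$ odd, and pairwise disjoint paths $T_0,\ldots,T_k$.
The path $T_i$ starts at $w_i$, and ends in $A$ if $i$ is even and in $B$ if $i$ is odd.
The path $T_k$ consists of $w_k$ alone.
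A \emph{$B$-comb} is defined by exchanging $A$ and $B$.
\end{definition}

Other vertices of a comb may lie in $A\cup B$ as well.
Call a path with one endpoint in $A$ and the other in $B$ an \emph{$(A,B)$-path}.
An $A$-comb can be covered in two ways.
In the \emph{idle} state we join $T_i$ to $T_{i+1}$ by the edge $w_iw_{i+1}$ for all even $i$.
This partitions the comb into $(A,B)$-paths.
In the \emph{active} state we do so for all odd $i<k$.
This partitions the comb into $(A,B)$-paths, the path $T_0$ from the root to $A$, and one \emph{spare} vertex $w_k\in B$.

The absence of holes alone would only give combs of size polynomial in $n/m$, which is too large for our purposes.
The weights give a much better bound.

\begin{lemma}\label{lem:comb}
Let $U\subseteq V$ with $|U|\le m/L$.
Then all but at most $m/L^{60}$ vertices $w\in V$ are the root of an $A$-comb which has at most $L^6$ vertices and avoids $U\setminus\{w\}$.
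The same holds for $B$-combs.
\end{lemma}

\begin{proof}
Let $h\coloneqq L^6$, so $hn\le pm^2/L^{54}$ by \eqref{eq:basic}.
Delete $U$ from $G[A,B]$, and then repeatedly delete vertices of degree less than $h$.
This removes at most $2b(p|U|+\beta+h)$ edges, so at least $pb^2/30$ remain.
Let $R_0\subseteq A$ and $R_{-1}\subseteq B$ be the remaining classes.
By sparseness, $|R_0|\ge b/40\ge m/L$.
For $j\ge0$, put
\[R_{j+1}\coloneqq\{v\in V\setminus U:d(v,R_j)\ge h\}\qquad\text{and}\qquad Z_j\coloneqq V\setminus(R_{j+1}\cup U).\]
Then $e(R_j,Z_j)\le hn$, and $R_{j-1}\subseteq R_{j+1}$ by induction.
Moreover $|R_1|\ge3m$, since otherwise $100pm|R_0|\le4pm|R_0|+\beta\sqrt{4m|R_0|}+hn$, which is false.

Let $\ell\ge1$ be minimal with $|R_\ell|\ge n-3m$, allowing $\ell=\infty$ for now.
Suppose that $1\le j\le\ell-2$ and $|R_j|\ge3m$.
Then $|Z_j|\ge2m$.
Each of $R_j$ and $Z_j$ contains at most $hn/(pm)\le m/L$ vertices with at least $pm$ neighbours in the other.
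Deleting these does not leave an $m$-hole, so $|R_j|+|Z_j|<n-m+2m/L$.
Hence $|R_{j+1}|\ge|R_j|+m/2$.
It follows that $\ell$ is finite, and that $D_j\coloneqq R_j\setminus R_{j-2}$ has size at least $m$ for $3\le j\le\ell-1$.

Call $j\in[4,\ell-2]$ \emph{flat} if $|D_{j-1}|,|D_{j+1}|\le2|D_j|$.
Let $j$ be flat.
Every vertex of $D_j$ has fewer than $h$ neighbours in $R_{j-3}$, so $e(D_j,R_{j-3}\cup Z_j)\le2hn$.
All other neighbours of $D_j$ lie in $D_{j-1}\cup D_{j+1}\cup U$, which has size at most $5|D_j|$.
Therefore $e(D_j,V)\le6p|D_j|^2$, and \eqref{eq:weight} gives $\omega(D_j)\ge1/6$.
No vertex lies in more than two of the sets $D_j$, so at most $12L$ indices are flat.

On the other hand, any $2L+1$ consecutive indices in $[4,\ell-2]$ include a flat one.
Otherwise we could start from the middle one and move $L$ times to an adjacent index, more than doubling $|D_j|$ each time, whereas $n\le2^Lm$.
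We conclude that $\ell\le5+(12L+1)(2L+1)\le L^3/2$.

Suppose that $|R_j|\ge n-3m$.
A vertex with fewer than $h$ neighbours in $R_j$ has at least $99pm$ neighbours in $V\setminus R_j$.
By Lemma~\ref{lem:sparse}(i), there are at most $m/L^{60}$ such vertices in $V$.
In particular, $|R_{j+1}|\ge n-3m$.
So we may take $j\in\{\ell,\ell+1\}$ to be odd, and it suffices to find a comb for each vertex $w_0$ with $d(w_0,R_j)\ge h$.

Put $k\coloneqq j+2$, and choose a path $w_0\ldots w_k$ with $w_i\in R_{j+1-i}$ for $i\ge1$.
From each $w_i$, grow $T_i$ by stepping down through the sets $R_{j-i},R_{j-i-1},\ldots$, stopping at level $0$ if $i$ is even and at level $-1$ if $i$ is odd.
(So $T_{k-1}$ and $T_k$ are single vertices.)
There are at least $h$ choices at each step, and we use at most $(k+1)^2\le h$ vertices in total.
Hence all the vertices can be chosen to be distinct.
\end{proof}

\begin{lemma}\label{lem:cover}
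If $W\subseteq V$ satisfies $|W|\le m$ and $\delta(G-W)\ge14pm$, then $V\setminus W$ can be partitioned into at most $m/L^{50}$ paths.
\end{lemma}

\begin{proof}
Let $V'\coloneqq V\setminus W$ and $r\coloneqq\lfloor pm/2\rfloor$.
Replace each edge of $G-W$ by two opposite arcs.
By the max-flow min-cut theorem, there is a spanning subdigraph with all in- and outdegrees equal to $r$, provided that
\[e(X,Z)-r(|X|+|Z|-|V'|)\ge0\qquad\text{for all }X,Z\subseteq V'.\]
Choose $X$ and $Z$ to minimise the left-hand side, and suppose that it is negative.
Then $|X|+|Z|>|V'|\ge n-m$.
By minimality, every vertex of either set has at most $r$ neighbours in the other.
Since there is no $m$-hole, we may assume that $|X|<m$.
But every vertex of $X$ has at least $13pm$ neighbours in $V'\setminus Z$, and $|V'\setminus Z|<|X|$.
This contradicts Lemma~\ref{lem:sparse}(ii).

Theorem~\ref{thm:factor} now gives a partition into at most $C_0n(\log r)/r$ paths.
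If $\log r\le4L$, this is at most $12C_0m/L^{59}$ by \eqref{eq:basic}.
Otherwise it is at most $C_0n/\sqrt r\le C_02^Le^{-2L}m$.
Both bounds are less than $m/L^{50}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $Q$ be given by Lemma~\ref{lem:dominate}.

\smallskip\noindent\textbf{Step 1: finding the combs.}
A \emph{block} is the union of the vertex sets of an $A$-comb and a $B$-comb which have the same root $w\in Q$, have at most $L^6$ vertices each, and avoid $Q\setminus\{w\}$.
The two combs may overlap.
Take a maximal family of disjoint blocks.
Together with $Q$, they cover a set $U$ of at most $L^7|Q|\le m/L$ vertices.
By Lemma~\ref{lem:comb} and maximality, the set $Q_0$ of vertices of $Q$ which lie in no block has size at most $2m/L^{60}$.

\smallskip\noindent\textbf{Step 2: protecting the degrees.}
Consider the following sets:
\begin{itemize}
\item $N(v)$ for each $v\in V$, and $N(v)\cap Q$ for each $v$ dominated by $Q$;
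\item $N(v)\cap B$ for each $v\in A$, and $N(v)\cap A$ for each $v\in B$;
\item the parts of fixed partitions of $A$ and of $B$ into sets of size between $pq$ and $3pq$.
\end{itemize}
Each has size between $pq$ and $4np$, and each vertex lies in at most $13np$ of them.
Give each block, and each vertex outside the blocks, one of six colours independently and uniformly at random.
Let $V_1,\ldots,V_6$ be the colour classes.
By Hoeffding's inequality, a set $S$ from the list fails to satisfy
\begin{equation}\label{eq:colour}
|S|/7\le|S\cap V_c|\le|S|/5\qquad\text{for all }c\le6
\end{equation}
with probability at most $12\exp(-pq/(882L^7))\le\exp(-L\sqrt{np})$.
Each of these events is mutually independent of all but at most $52L^7(np)^2$ others.
By the local lemma, we can fix a colouring in which \eqref{eq:colour} holds for the whole list, and hence also for $S=A$ and $S=B$.

Keep the $A$-comb of each block of colour $1$ and the $B$-comb of each block of colour $2$.
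Put $A_c\coloneqq A\cap V_c$ and $B_c\coloneqq B\cap V_c$ for $c\in\{3,4\}$.
The sizes of $A_3\cup A_4$ and $B_3\cup B_4$ differ by at most $2b/5-2b/7<b/7$.
We make them equal by adding vertices of $A\cap V_5$ to $A_4$, or vertices of $B\cap V_5$ to $B_4$.
Let $W$ be the union of these four sets and the kept combs.
Then $|W|\le m$ and $W\cap V_6=\emptyset$, so $\delta(G-W)\ge14pm$.

\smallskip\noindent\textbf{Step 3: attaching paths to the roots.}
Partition $V\setminus W$ into the minimum number $k$ of paths, and direct them.
By Lemma~\ref{lem:cover}, $1\le k\le m/L^{50}$.
We match the last vertices, one at a time, to distinct roots of kept $A$-combs.

Let $x_0$ be an unmatched last vertex, and apply Lemma~\ref{lem:rotate} in $G-W$ to obtain a set $R$.
Lemma~\ref{lem:sparse}(ii) gives $14pm\le3p|R|+2\beta$, so $|R|\ge m$.
Also $|N_G(R)|\le3|R|+|W|\le4|R|$.
Thus $R$ is tight, and at least $m/2$ of its vertices have at least $pq/7$ neighbours in $Q\cap V_1$.
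Let $Y$ consist of $Q_0$ and the roots used so far.
Then $|Y|\le m/L^{49}$, so $p|Y|+\beta<pq/7$.
By Lemma~\ref{lem:sparse}(ii), some $x\in R$ has a neighbour in $(Q\cap V_1)\setminus Y$.
We pass to the partition in which $x$ replaces $x_0$, and match $x$ to this neighbour.

Once all last vertices are matched, we reverse all the paths and repeat the argument with $V_2$ and the $B$-combs.
The first vertices do not change during this second round.
So in the end each of the $k$ paths has its first vertex matched to the root of an $A$-comb and its last vertex matched to the root of a $B$-comb.

Make these $2k$ combs active and all other kept combs idle.
Extend each of the $k$ paths at both ends along the paths $T_0$ of its two combs.
Add the $k$ spare vertices in $A$ to $A_4$, and the $k$ spare vertices in $B$ to $B_4$.
We still have $|A_3\cup A_4|=|B_3\cup B_4|$, and all other vertices of $G$ are now partitioned into a family $\mathcal P$ of $(A,B)$-paths.
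Their endpoints lie in $U$, so $|\mathcal P|\le m/L\le\alpha b$.

\smallskip\noindent\textbf{Step 4: closing the cycle.}
Every vertex of $A$ has at least $pb/168$ neighbours in each of $B_3$ and $B_4$.
By Lemma~\ref{lem:sparse}(ii),
\begin{equation}\label{eq:expand}
|N(X)\cap B_c|\ge K|X|\qquad\text{for $c\in\{3,4\}$ and all $X\subseteq A$ with }|X|\le b/(200K).
\end{equation}
The same holds with $A$ and $B$ exchanged.
So Lemma~\ref{lem:link} applies, with $a=\lceil\alpha b\rceil$, to the subgraph of $G[A,B]$ induced by $A_3\cup B_3$ and the endpoints of the paths in $\mathcal P$.
It joins these paths into a single $(A,B)$-path $P$.

Let $J$ be the subgraph of $G[A,B]$ induced by $V\setminus V(P)$ and the two endpoints of $P$.
It contains $A_4\cup B_4$, and its classes have a common size $n'\ge b/7$.
It is $\alpha b$-joined, and $\alpha b\le n'/(2K)$.
One-sided sets of size at most $\alpha b$ expand by a factor of $K$ by \eqref{eq:expand}.
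A one-sided set $X$ with $\alpha b\le|X|\le n'/(2K)$ satisfies $|N_J(X)|\ge n'-\alpha b\ge K|X|$.
By Theorem~\ref{thm:expander}, $J$ has a Hamilton path between the endpoints of $P$.
Together with $P$, it forms a Hamilton cycle of $G$.
\end{proof}

\section{Chv\'atal's theorem for Hamilton cycles in pseudorandom graphs}

The next two lemmas relate degree sequences to the assumptions of Theorem~\ref{thm:criterion}.
We will use them for random graphs as well.

\begin{lemma}\label{lem:weak}
Let $t>0$ and $m\in\mathbb N$.
Suppose that $\delta(G)\ge100pm$, that $G$ satisfies $\Ch(j,t)$ for all $m<j<n/2$, and that for every set $Y$ at most $t/p$ vertices $v$ have $d(v,Y)\ge p|Y|+t$.
Then $d_i\ge ip/6$ for all $i\le n$.
\end{lemma}

\begin{proof}
Suppose that $d_i<ip/6$, so $i>600m$.
Let $j\coloneqq\lceil i/4\rceil$.
Then $d_j<jp$, so at least $j+t/p$ vertices have degree at least $(n-j)p+t$.
Let $S$ consist of the $i$ vertices of smallest degree.
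At least $j$ of the vertices of large degree have fewer than $(n-i)p+t$ neighbours outside $S$, and hence more than $(i-j)p$ neighbours in $S$.
Thus $id_i\ge j(i-j)p\ge3i^2p/16$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:hole}
Let $G$ be a $(p,\beta)$-sparse graph on a set $V$ of $n\ge3m$ vertices, where $pm\ge2\beta$.
If $G$ has an $m$-hole, then it has an $m$-hole $(X,Z)$ such that $i\coloneqq|X|$ satisfies
\[\delta(G)/p-3m\le i<n/2\qquad\text{and}\qquad|Z|=n-i-m.\]
Put $Y\coloneqq V\setminus Z$ and $Y'\coloneqq V\setminus X$, and list $X$ as $u_0,\ldots,u_{i-1}$ in order of decreasing degree.
Then the following hold for all $0\le k<i$ and $t>0$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $d_{i-k}\ge(i-k)p+t$, then each of $u_0,\ldots,u_k$ has at least $p|Y|+t-kp-2pm$ neighbours in $Y$.
\item If the second alternative of $\Ch(i-k,t)$ holds, then at least $t/p-k-m$ vertices have at least $p|Y'|+t+kp-pm$ neighbours in $Y'$.
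\end{enumerate}
\end{lemma}

\begin{proof}
By shrinking and possibly exchanging the two sets, we may assume that $m\le|X|\le|Z|$ and $|X|+|Z|=n-m$.
Then $|Y|=i+m\le2i$ and $|Y'|=n-i$.
Moreover,
\begin{equation}\label{eq:hole}
d(v,Y)>d(v)-pm\ \text{ for }v\in X,\qquad d(v,Y')>d(v)-pm\ \text{ for }v\in Z.
\end{equation}
Lemma~\ref{lem:sparse}(ii) gives $\delta(G)-pm\le p(i+m)+2\beta$, which implies the lower bound on $i$.
Part (i) follows from \eqref{eq:hole} and $d(u_k)\ge d_{i-k}$.
For (ii), apply \eqref{eq:hole} to the vertices of large degree in $Z$; there are at least $i-k+t/p-|Y|$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Let $\eps\coloneqq t/(np)$.
Condition $\Ch(1,t)$ and the bound on the maximum degree give $\eps\le4$.
We have $t^2\ge C^3\beta^2/\eps$, and hence $t\ge C^3/16$ since $\beta^2\ge np$.
Put $m\coloneqq\lfloor t/(100p)\rfloor\ge t/(200p)$ and $L\coloneqq\lceil\max\{L_0,7\log(200/\eps)\}\rceil$.
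If $C$ is large enough, then for all $0<\eps\le4$ we have
\[pm/\beta\ge C^{3/2}\eps^{-1/2}/200\ge L^{30}.\]
By Lemma~\ref{lem:sparse}(i), every set $Y$ satisfies
\begin{equation}\label{eq:few}
|\{v:d(v,Y)\ge p|Y|+t/2\}|\le4\beta^2n/t^2\le4t/(C^3p)<m.
\end{equation}
Taking $Y$ to be the whole vertex set rules out the second alternative of $\Ch(1,t)$.
So $d_1\ge t\ge100pm$, and Lemma~\ref{lem:weak} gives \eqref{eq:weak}.

If there is an $m$-hole, apply Lemma~\ref{lem:hole} with $k=m$, which is possible as $i\ge97m$.
Both alternatives of $\Ch(i-m,t)$ contradict \eqref{eq:few}.
So there is no $m$-hole, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Sharp degree conditions for Hamilton cycles in random graphs}

In this section $\Gamma\coloneqq G_{n,p}$ has vertex set $V$, and \eqref{eq:range} holds.
We may assume that $\eta\le1/10$.
Put
\[\sigma\coloneqq\sqrt{p(1-p)},\qquad s\coloneqq\tau/p,\qquad m\coloneqq\lceil s/\log(np)\rceil,\qquad L\coloneqq\lceil7\log(np)\rceil.\]
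For large $n$, \eqref{eq:range} gives $np(1-p)^2\ge(np)^\eta$.
Since $\tau/\sqrt{np}=(np(1-p)^2)^{1/6}$ and $\sigma^2s=(np(1-p)^2)^{2/3}$, we have
\begin{equation}\label{eq:scales}
\tau\sqrt s=\sigma n,\qquad\sigma^2s\to\infty,\qquad s=o(n),\qquad m=o(s),\qquad pm\ge(np)^{1/2+\eta/7}.
\end{equation}
In particular $n/m\le np$.
So $m$ and $L$ satisfy the numerical assumptions of Theorem~\ref{thm:criterion} with $\beta=\Theta(\sqrt{np})$.
By Lemma~\ref{lem:gnp}, a.a.s.\ every spanning subgraph of $\Gamma$ which satisfies the lower bound in \eqref{eq:weak} and has no $m$-hole is Hamiltonian.

By Chernoff's inequality, every binomial random variable $\xi$ with mean at most $np$ satisfies
\begin{equation}\label{eq:chernoff}
\mathbb P\big[|\xi-\E\xi|\ge pm/10\big]\le2\exp\big(-\Omega((np)^{2\eta/7})\big)=o(m/n).
\end{equation}
Hence a.a.s.
\begin{equation}\label{eq:typical}
|d_\Gamma(v)-np|\le pm\quad\text{for all but at most $m$ vertices $v$}.
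\end{equation}

To exclude holes we need a sharp replacement for \eqref{eq:few}.
For $Y\subseteq V$ and $a,a'\colon V\to\mathbb R$, define
\[g_Y(v)\coloneqq\frac{d_\Gamma(v,Y)-p|Y|}{\tau},\qquad\langle a,a'\rangle\coloneqq\frac1s\sum_{v\in V}a(v)a'(v),\qquad\|a\|^2\coloneqq\langle a,a\rangle.\]
A \emph{test function} is a function $a\colon V\to[0,2]$ whose support has size at most $2s$.
Given a test function $a$ and a vertex $y$, put
\begin{equation}\label{eq:xi}
\xi_y\coloneqq\frac1{\sigma\sqrt s}\sum_{u\ne y}a(u)(\one_{uy\in\Gamma}-p).
\end{equation}
The summands are independent and centred, and their absolute values are at most $\rho\coloneqq2/(\sigma\sqrt s)=o(1)$.
For $y$ outside the support of $a$, the variables $\xi_y$ are independent and identically distributed, with variance $\|a\|^2\le8$.

\begin{lemma}\label{lem:gauss}
For every fixed $\gamma>0$, a.a.s.\ all test functions $a$ and all sets $Y\subseteq V$ satisfy
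\[|\langle a,g_Y\rangle|\le I(|Y|/n)\|a\|+\gamma.\]
\end{lemma}

\begin{proof}
We may assume that $\gamma\le1$.
First consider only test functions with values in a fixed finite set.
There are $e^{o(n)}$ of these, so it suffices to show that each fails with probability $e^{-\Omega(n)}$.
Fix one, and let $S$ be its support.
As $\tau\sqrt s=\sigma n$,
\[\langle a,g_Y\rangle=\frac1n\sum_{y\in Y}\xi_y+o(1).\]

For $S'\subseteq S$, the variable $\sum_{y\in S'}\xi_y$ is a sum of independent centred terms, one for each pair of vertices.
They are bounded by $2\rho$ and have total variance $O(s)$.
By Bernstein's inequality and a union bound, with probability $1-e^{-\Omega(n)}$ all these sums are at most $\gamma n/4$.

By \eqref{eq:Iinf} and compactness, there is a finite set $\Theta$, depending only on $\gamma$, such that every $x\in[0,1]$ has some $\theta\in\Theta$ with $\theta x+\E(\Nor-\theta)_+\le I(x)+\gamma/12$.
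Fix $\theta\in\Theta$.
The variables $(\xi_y-\theta\|a\|)_+$ with $y\notin S$ are independent.
They have bounded exponential moments, since $\E e^{\xi_y}\le e^8$.
By Lemma~\ref{lem:clt}, their mean is $\|a\|\E(\Nor-\theta)_++o(1)$.
So with probability $1-e^{-\Omega(n)}$ their sum is at most $n(\|a\|\E(\Nor-\theta)_++\gamma/4)$.
In that case, every set $Y$ satisfies
\[\frac1n\sum_{y\in Y\setminus S}\xi_y\le\|a\|\Big(\theta\frac{|Y|}n+\E(\Nor-\theta)_+\Big)+\frac\gamma4+o(1).\]
Choosing the best $\theta\in\Theta$ gives the upper bound on $\langle a,g_Y\rangle$.
The same argument with $-\xi_y$ gives the lower bound.

Now let $a$ be any test function, with support $S$.
Round its values down to multiples of a small constant $\gamma'$, obtaining $a'$.
By the first part, applied to the indicators of $S\cap\{g_Y>0\}$ and $S\cap\{g_Y<0\}$, we have $|\langle a-a',g_Y\rangle|\le\gamma'\langle\one_S,|g_Y|\rangle\le4\gamma'$.
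Since $\|a'\|\le\|a\|$, the result follows from the first part with $\gamma/2$ in place of $\gamma$.
\end{proof}

For the positive results, we assume that $\Gamma$ satisfies \eqref{eq:typical}, Lemma~\ref{lem:gnp}, and Lemma~\ref{lem:gauss} with some $\gamma=o(1)$.
All $o(1)$ terms are uniform over the subgraphs considered.
For every test function $a$, Lemma~\ref{lem:gauss} shows that
\begin{equation}\label{eq:principle}
\langle a,g_Y\rangle\ge\|a\|^2-o(1)\qquad\text{implies}\qquad\|a\|^2\le I(|Y|/n)^2+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:posa}]
Let $G\subseteq\Gamma$ satisfy the degree condition.
Then \eqref{eq:weak} holds, so it suffices to exclude an $m$-hole.
Suppose that there is one, and use the notation of Lemma~\ref{lem:hole}.
Then $i\ge\eta s/2$.

Put $x\coloneqq i/n$ and $c\coloneqq\kappa(x)+\eta/3<1$.
We have $cs\le i$, because $\kappa(x)=o(1)$ if $i\le s$.
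Let $a(u_k)\coloneqq c-k/s$ for $0\le k<cs$, and let $a$ vanish elsewhere.
Then $\|a\|^2=c^3/3+o(1)$.
By Lemma~\ref{lem:hole}(i) and the uniform continuity of $\kappa$, for these $k$ we have
\[g_Y(u_k)\ge\kappa(x)+\eta-k/s-o(1)\ge a(u_k).\]
So \eqref{eq:principle} gives $c^3\le3I(x)^2+o(1)=\kappa(x)^3+o(1)$, a contradiction.
\end{proof}

Under the Chv\'atal-type condition, a hole may force a surplus of neighbours in $Y$ and a surplus in $Y'$, neither of which is too large by itself.
To reach the same constant, we show that the two cannot occur together.

\begin{proposition}\label{prop:chvatal}
Fix $\kappa_0<c<1$, and let $t\coloneqq c\tau$.
If $n$ is large, then every spanning subgraph $G\subseteq\Gamma$ with $\delta(G)\ge\eta\tau/2$ which satisfies $\Ch(j,t)$ for all $m<j<n/2$ is Hamiltonian.
\end{proposition}

\begin{proof}
Put $r\coloneqq t/p$.
In this proof only, we define $g_Y$ and the inner product with $t$ and $r$ in place of $\tau$ and $s$.
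Lemma~\ref{lem:gauss} and \eqref{eq:principle} then hold with $c^{-3/2}I$ in place of $I$.
Note that
\[c^{-3}I^2\le\mu\coloneqq\frac1{2\pi c^3}<\frac13.\]
Applying \eqref{eq:principle} to indicator functions shows that
\begin{equation}\label{eq:fewr}
|\{v:g_S(v)\ge1\}|\le r\qquad\text{for every }S\subseteq V.
\end{equation}
So Lemma~\ref{lem:weak} gives \eqref{eq:weak}.
Suppose that $G$ has an $m$-hole, and use the notation of Lemma~\ref{lem:hole}.
Then $i\ge\eta s/3$.
Put $x\coloneqq i/n$.

If $i\le2r$, take $k\coloneqq\lfloor i/4\rfloor$ in Lemma~\ref{lem:hole}.
It gives $\Omega(r)$ vertices with $g_Y\ge1/3$, or $\Omega(r)$ vertices with $g_{Y'}\ge1/3$.
Both contradict \eqref{eq:principle}, since $I(|Y|/n)$ and $I(|Y'|/n)$ are $o(1)$.
So $i>2r$.

Let $k\ge0$ be the least integer such that $k\ge r$ or $d_{i-k}<(i-k)p+t$, and put $\nu\coloneqq(1-k/r)_+$.
Let $a(u_j)\coloneqq1-j/r$ for $0\le j<k$, and let $a$ vanish elsewhere.
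Then $\|a\|^2=(1-\nu^3)/3+o(1)$.
By Lemma~\ref{lem:hole}(i), $g_Y\ge a-o(1)$ on the support of $a$.
Therefore
\begin{equation}\label{eq:first}
(1-\nu^3)/3\le c^{-3}I(x)^2+o(1).
\end{equation}
As $\mu<1/3$, this shows that $\nu$ is bounded away from $0$.
In particular $k<r$, so the second alternative of $\Ch(i-k,t)$ holds.
By Lemma~\ref{lem:hole}(ii), there is a set $T$ of $(\nu+o(1))r$ vertices on which $g_{Y'}\ge2-\nu-o(1)$.
Applying \eqref{eq:principle} to $(2-\nu)\one_T$ gives $\nu(2-\nu)^2<1/3$, and hence $\nu<0.1$.

We claim that
\begin{equation}\label{eq:second}
\langle\one_T,g_Y\rangle\le1.1\nu.
\end{equation}
Otherwise, let $a'$ equal $1.1$ on $T$ and agree with $a$ elsewhere.
Then $\langle a',g_Y\rangle\ge\|a'\|^2-o(1)$.
Since $a\le1$, we also have $\|a'\|^2\ge\|a\|^2+0.21\nu-o(1)\ge1/3-o(1)$.
This contradicts \eqref{eq:principle}.

Next we show that $X$ is almost contained in $Z$.
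At least $i$ vertices have degree at least $(n-i)p+1.9t$ in $G$.
By \eqref{eq:hole}, those in $X$ have $g_Y\ge1$ and those in $Z$ have $g_{Y'}\ge1$.
By \eqref{eq:fewr}, at most $2r$ of them lie in $X\cup Z$.
Hence $|X\cup Z|\le n-i+2r$, that is, $|X\setminus Z|\le2r+m=o(n)$.
It follows that $|Z\setminus X|=(z+o(1))n$, where $z\coloneqq1-2x$.

Now $g_{Z\setminus X}=g_{Y'}-g_Y+g_{X\setminus Z}$, and $\langle\one_T,g_{X\setminus Z}\rangle=o(1)$ by Lemma~\ref{lem:gauss}.
Together with \eqref{eq:second}, this gives $\langle\one_T,g_{Z\setminus X}\rangle\ge0.8\nu-o(1)$.
Applying \eqref{eq:principle} to $0.8\cdot\one_T$ and using \eqref{eq:Ibounds}, we obtain
\[0.64\nu\le c^{-3}I(z)^2+o(1)\le\pi z/3+o(1).\]
So $z\ge0.6\nu$.
As $\nu<0.1$, the second bound in \eqref{eq:Ibounds} now gives
\[c^{-3}I(x)^2\le\mu(1-\pi z^2/4)\le\mu(1-\nu^3).\]
This contradicts \eqref{eq:first}.
Hence $G$ has no $m$-hole, and so it is Hamiltonian.
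\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chvatal}]
By \eqref{eq:typical}, the second alternative of $\Ch(1,t)$ cannot hold.
So $d_1\ge t$, and Proposition~\ref{prop:chvatal} applies.
\end{proof}

We turn to the lower bounds.
As in the counterexample to the unshifted Chv\'atal condition in~\cite{CEKKO}, we expose the edges at a small set of vertices before choosing the obstruction.
Here we weight these vertices so that Lemma~\ref{lem:gauss} becomes almost an equality.

\begin{lemma}\label{lem:construction}
Fix $0<x<1/2$.
Then a.a.s.\ there is a spanning subgraph $H\subseteq\Gamma$, with degrees $h_1\ge\ldots\ge h_n$, such that the following hold for $G\coloneqq\Gamma\setminus H$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\delta(G)=\Omega(np)$, and some set $X$ satisfies $|N_G(X)|<|X|$.
\item $h_i\le(n-i)p-(\kappa(x)-2\eta/3)\tau$ for all $i<n/2$.
\item $h_i\le(n-i)p-\Omega(np)$ for all $i<n/2$ with $|i-xn|\ge\eta n/2$.
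\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa\coloneqq\kappa(x)$ and $w\coloneqq I(x)$.
Fix a set $S$ of distinct vertices $u_k$, for $0\le k<\kappa s$.
Let $a(u_k)\coloneqq\kappa-k/s$, and let $a$ vanish elsewhere.
Then $\|a\|=w+o(1)$.
For a small constant $\zeta>0$, define
\[f(z)\coloneqq\Phi\Big(\zeta^{-1}\big(z/w+\sqrt{1+\zeta^2}\,\Phi^{-1}(x)\big)\Big).\]
Both $f$ and $f'$ are Lipschitz.
Since a sum of independent normal variables is normal, $\E f(w\Nor)=x$ and $\lambda\coloneqq\E f'(w\Nor)=(1+\zeta^2)^{-1/2}$.
We choose $\zeta$ so that $\lambda\ge1-\eta/4$.

Expose the edges at $S$, and define $\xi_y$ by \eqref{eq:xi}.
Put each $y\notin S$ into a set $Y$ independently with probability $f(\xi_y)$.
Then $|Y|$ is binomial, and so is $d_\Gamma(u,Y)$ for each $u\in S$.
By Lemma~\ref{lem:clt}, $\E|Y|=(x+o(1))n$.
Since $m/\sqrt n\to\infty$, a.a.s.\ $|Y|$ is within $m$ of its mean.

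For $u\in S$ and $y\notin S$, write $\xi_y=\xi'+\rho_u(\one_{uy\in\Gamma}-p)$, where $\rho_u\coloneqq a(u)/(\sigma\sqrt s)$ and $\xi'$ does not depend on the pair $uy$.
By Lemma~\ref{lem:clt} applied to $f'$,
\[\E\big[(\one_{uy\in\Gamma}-p)f(\xi_y)\big]=\sigma^2\,\E\big[f(\xi'+(1-p)\rho_u)-f(\xi'-p\rho_u)\big]=(\lambda+o(1))\sigma^2\rho_u.\]
Summing over $y$ and using \eqref{eq:scales}, we get
\begin{equation}\label{eq:surplus}
\E\big[d_\Gamma(u,Y)-p|Y|\big]=(\lambda+o(1))a(u)\tau.
\end{equation}

Choose a set $X_0$ with $S\subseteq X_0\subseteq V\setminus Y$ of size $n_0\coloneqq|Y|+3m$, and then expose the remaining edges.
Call a vertex $v$ \emph{bad} if one of the following holds:
\begin{itemize}
\item $|d_\Gamma(v)-np|>pm$;
\item $v\in X_0$ and $d_\Gamma(v,Y)<p|Y|+(a(v)-\eta/2)\tau$;
\item $v\notin X_0$ and $d_\Gamma(v,X_0)>pn_0+pm$.
\end{itemize}
Apply \eqref{eq:chernoff} to $d_\Gamma(v)$ for all $v$, to $d_\Gamma(v,Y)$ for $v\in S$, and to $d_\Gamma(v,S)$ for $v\notin S$.
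Conditionally on $Y$ and $X_0$, apply it also to $d_\Gamma(v,Y)$ and $d_\Gamma(v,X_0\setminus S)$ for $v\notin S$.
With \eqref{eq:surplus} and Markov's inequality, this shows that the set $B$ of bad vertices a.a.s.\ has size at most $m$.

Let $X\coloneqq X_0\setminus B$, and let $H$ consist of all edges of $\Gamma$ with one endpoint in $X$ and the other outside $Y\cup B$.
Then $N_G(X)\subseteq Y\cup B$, and $|Y\cup B|<|X|$.
Bad vertices are isolated in $H$, and
\begin{equation}\label{eq:dH}
d_H(v)\le\begin{cases}(n-n_0)p-(a(v)-\eta/2)\tau+4pm&\text{if }v\in X_0,\\(x+o(1))np&\text{if }v\notin X_0.\end{cases}
\end{equation}
In particular, $h_1\le(1-x+o(1))np$, and $h_i\le(x+o(1))np$ for $i>n_0$.
This gives (iii), and it gives (ii) for $i>n_0$.
It also gives (i), since $\delta(\Gamma)=\Omega(np)$ and every vertex which is not bad retains at least $(x-o(1))np$ edges.

Finally, let $i\le n_0$.
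At least $n_0-i+1$ vertices $v\in X_0$ have $a(v)\ge\kappa-(n_0-i)/s$.
By \eqref{eq:dH}, these satisfy $d_H(v)\le(n-i)p-(\kappa-2\eta/3)\tau$.
So do all $n-n_0$ vertices outside $X_0$, because $x<1/2$.
This proves (ii).
\end{proof}

It remains to translate between the degrees of $H$ and those of $\Gamma\setminus H$.
Let $m<i<n/2$, and discard the exceptional vertices in \eqref{eq:typical}.
If $H$ satisfies \eqref{eq:HP} at the index $i-m$, then all but at most $i-1$ vertices have degree at least $ip+\eps np-2pm$ in $\Gamma\setminus H$.
If $H$ satisfies \eqref{eq:HC} at $i-m$, then at least $i+\eps n-2m$ vertices have degree at least $(n-i)p+\eps np$ in $\Gamma\setminus H$.
In other words,
\begin{equation}\label{eq:transfer}
\begin{minipage}[c]{0.85\textwidth}
if $H$ satisfies \eqref{eq:HP} or \eqref{eq:HC} at $i-m$, then $\Gamma\setminus H$ satisfies the first or the second alternative of $\Ch(i,\eps np-2pm)$, respectively.
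\end{minipage}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take the graph $G$ from Lemma~\ref{lem:construction}.
By (i), it has no Hamilton cycle and no perfect matching, and the degree bounds hold for $i\le m$.
For $i>m$ they follow from (ii), (iii) and \eqref{eq:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Note that $\eps^*np=\max\{\kappa_0\tau,\,np-\delta(\Gamma)\}$.

\textbf{(i).}
Let $H$ satisfy \eqref{eq:HP} or \eqref{eq:HC} for each $i<n/2$, and put $G\coloneqq\Gamma\setminus H$.
Since $\eps n>1$, inequality \eqref{eq:HC} fails for $i=1$.
Hence $h_1\le(1-\eps)np$, and
\[\delta(G)\ge\delta(\Gamma)-(1-\eps)np\ge(\eps-\eps^*)np\ge\eta\kappa_0\tau\ge\eta\tau/2.\]
By \eqref{eq:transfer}, $G$ satisfies $\Ch(i,(1+\eta/2)\kappa_0\tau)$ for all $m<i<n/2$.
So $G$ is Hamiltonian by Proposition~\ref{prop:chvatal}.

\textbf{(ii).}
Fix $x<1/2$ such that $\kappa(x)-2\eta/3\ge(1-\eta)\kappa_0$.
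This is possible because $\kappa_0>2/3$.
If $\eps^*np=\kappa_0\tau$, then the graph $H$ from Lemma~\ref{lem:construction} satisfies \eqref{eq:HP} for all $i<n/2$, and $\Gamma\setminus H$ is not Hamiltonian.

Otherwise, let $H$ consist of all edges at a vertex of minimum degree.
Then $h_1=(1-\eps^*)np\le(n-1)p-\eps np$, and $h_i\le1\le\eta np\le(n-i)p-\eps np$ for $2\le i<n/2$.
So \eqref{eq:HP} holds for all $i<n/2$, while $\Gamma\setminus H$ has an isolated vertex.
\end{proof}

\end{document}
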